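# Calibration of arbitrary Lévy models without regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonparametric calibration of exponential Lévy models by plain least squares. There is no penalty and no spectral cut-off, and nothing is assumed about the triplet beyond a second moment of the asset price. For every single Lévy model we determine the local minimax rate for the option prices, and we show that least squares attains it. The rate is nearly parametric if there is a diffusion part or a stable-like jump part. The same estimator recovers the triplet at the locally optimal rate whenever the modulus of the characteristic function is essentially decreasing. Restricted to self-decomposable models, it recovers every $k$-function at the locally optimal rate, using monotonicity alone. We also construct confidence sets that are honest over all Lévy models and adapt their size to the true one. Optimality is up to logarithmic factors throughout. The proofs rest on a representation of infinitely divisible laws as mixtures of sparse convolution products.

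## 1. Introduction

An exponential Lévy model is calibrated by choosing its triplet so that the model prices of European options are close to the quoted ones. The natural criterion is least squares. Cont and Tankov [5, 6] pointed out that this minimization is ill-posed over a nonparametric class, and they added a relative entropy penalty. Belomestny and Reiß [2] regularized by a spectral cut-off and obtained minimax rates for finite jump activity. Trabs [18] extended the spectral method to pure-jump models with Lévy density $k(x)/|x|$, where $k$ has bounded variation. Self-decomposable processes are the main example. The rates depend on $\alpha=k(0+)+k(0-)$, and the adaptation to $\alpha$ uses an independent sample and a known upper bound. Three directions for further work are named in [18]: processes outside this class, a fully data-driven procedure, and confidence sets.

There has been progress on each of them. Belomestny [1] estimated the fractional order of the small jumps. Trabs [19] treated general Lévy processes under Hölder and decay conditions and chose the bandwidth by Lepski's method. Qin and Todorov [13] considered semimartingales with maturity tending to zero. Söhl [16] and Söhl and Trabs [17] constructed confidence intervals for spectral estimators. All these procedures contain a smoothing parameter, and where optimality is known it refers to the worst case over a class. For least squares itself, the convexity of call prices suggests the rate $\varepsilon^{4/5}$ of convex regression, where $\varepsilon$ is the noise level. We know of no better bound in the literature.

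We show that infinite divisibility does the regularizing by itself. For a Lévy model $P$ let $\phi_P$ be the characteristic function that enters the pricing formula, and put
$$
m_0(P)=\inf_{S\supset[-1,1]}\Big\{|S|+\frac1\varepsilon\Big(\int_{\mathbb R\setminus S}\frac{|\phi_P(u)|^2}{u^4}\,du\Big)^{1/2}\Big\},\tag{1.1}
$$
where $|S|$ is the Lebesgue measure of the Borel set $S$. Our main result is that least squares over *all* Lévy models estimates the option function of $P$ with squared error $\varepsilon^2m_0(P)$, up to logarithms. Moreover, for *every* $P$, no estimator does better on the models obtained from $P$ by adding jumps of small intensity. For the Black–Scholes, Merton, normal inverse Gaussian and tempered stable models, $m_0(P)$ is only logarithmic in $1/\varepsilon$. At such models the fit is nearly optimal for all functionals at once, including prices of exotic options.

We then turn to the triplet and obtain local upper and lower bounds that match up to logarithms. They cover every self-decomposable model, with or without a diffusion part, with $\alpha$ finite or infinite, and with $k$ possibly discontinuous. Finally, $m_0(P)$ can be estimated from the fit. This yields confidence sets that are valid for all Lévy models and shrink at the rate of the true one.

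The closest earlier result is due to Neumann and Reiß [10]. For observed increments, they showed that a minimum distance estimator adapts to the decay of the characteristic function without any tuning. Their criterion is a weighted supremum norm in which the noise is small, so the triangle inequality applies. In the least squares norm the noise is not small, and one has to prove that Lévy models cannot overfit. Jongbloed, van der Meulen and van der Vaart [9] used the monotonicity of $k$ as a shape constraint and proved consistency. Duval, Jalal and Mariucci [8] obtained nearly parametric rates for the density of an increment by spectral methods. Self-regularization is also known for mixtures with a given smooth kernel, see Polyanskiy and Wu [12]. Here no kernel is given, and the class contains laws with atoms.

The article proceeds as follows. Section 2 describes the model and states the representation on which the upper bounds rest. Section 3 contains the estimator and its rates, and Section 4 the adaptive confidence sets. Examples and limitations are discussed in Section 5. The proofs are collected in Section 6 and the Appendix.

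## 2. The model

We fix a maturity $T>0$ and a constant $R>0$. Unless stated otherwise, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$, as well as $c_0,C>0$, depend only on $T$ and $R$. We write $\mathcal Ff(u)=\int e^{iux}f(x)\,dx$, and $\|\cdot\|$ is the norm of $L^2(\mathbb R)$.

### 2.1. Exponential Lévy models

Under the pricing measure the discounted asset price, normalized to one at time zero, is $e^{X_t}$. Here $X$ is a Lévy process with volatility $\sigma\ge0$ and Lévy measure $\nu$. The martingale condition $\mathbb E[e^{X_t}]=1$ determines the drift, so a *model* is a pair $P=(\sigma,\nu)$. With $z=1+iu$,
$$
\phi_P(u):=\mathbb E[e^{zX_T}]=e^{T\psi_P(u)},\qquad 
\psi_P(u)=\frac{\sigma^2}2(z^2-z)+\int\big(e^{zx}-1-z(e^x-1)\big)\nu(dx).\tag{2.1}
$$

**Definition 2.1.** The class $\mathcal L_0(R)$ consists of all models with $\sigma^2+\int(e^x-1)^2\nu(dx)\le R$, that is, with $\mathbb E[e^{2X_T}]\le e^{TR}$. The class $\mathcal L_1(R)$ consists of the self-decomposable models in $\mathcal L_0(R)$. These have $\nu(dx)=k(x)|x|^{-1}dx$ with $k$ nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$, see [15, Corollary 15.11].

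For $P\in\mathcal L_0(R)$ we have
$$
-\operatorname{Re}\psi_P(u)=\frac{\sigma^2u^2}2+\int(1-\cos ux)e^x\nu(dx)\le\frac{Ru^2}2 .\tag{2.2}
$$
Volatility and small jumps cannot be separated uniformly. As in [10], we merge them into a finite measure $\bar\nu_P$, which equals $x^2e^x\nu(dx)$ away from zero and has mass $\sigma^2$ at zero. It determines $P$ and satisfies
$$
\psi_P''=-\mathcal F\bar\nu_P,\qquad \int e^{|x|/2}\,\bar\nu_P(dx)\lesssim1 .\tag{2.3}
$$

For $P\in\mathcal L_1(R)$ there is a measure $\varrho$ on $\mathbb R\setminus\{0\}$ with $k(x)=\varrho((x,\infty))$ and $k(-x)=\varrho((-\infty,-x))$ for almost all $x>0$. Hence
$$
\int F\,d\nu=\int\Big(\int_0^yF(x)\frac{dx}x\Big)\varrho(dy).\tag{2.4}
$$
The choice $F(x)=(e^x-1)^2$ gives
$$
\int_{|y|\le1}y^2\varrho(dy)+\int_{y>1}e^{3y/2}\varrho(dy)+\int_{y<-1}(1+\log|y|)\varrho(dy)\lesssim1.\tag{2.5}
$$

We call $P$ *$K$-regular*, for some $K\ge1$, if $|\phi_P(v)|\le K|\phi_P(u)|$ whenever $|v|\ge K|u|$. This property is needed only for the upper bounds on the triplet. The following lemma is proved in the Appendix.

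**Lemma 2.2.** (i) *Every $P\in\mathcal L_1(R)$ is $K$-regular with $K$ depending only on $T$ and $R$.*

(ii) *Let $P\in\mathcal L_0(R)$ have $\sigma=0$ and $\nu(dx)=k(x)|x|^{-1}dx$ with $k$ of bounded variation. Then $P$ is regular and, with constants depending on $P$,*
$$
|\phi_P(u)|\asymp\exp\Big(-T\int_{1/|u|}^1\frac{k(x)+k(-x)}x\,dx\Big),\qquad|u|\ge1 .
$$

### 2.2. Option prices and observations

The option function of Carr and Madan [4] is $\mathcal O(x)=\mathbb E[(e^{X_T}-e^x)_+]$ for $x\ge0$ and $\mathcal O(x)=\mathbb E[(e^x-e^{X_T})_+]$ for $x<0$. We call $\mathcal O$ *admissible* if $X_T$ is any random variable with $\mathbb E[e^{X_T}]=1$ and $\mathbb E[e^{2X_T}]\le e^{TR}$. It need not be infinitely divisible. An admissible $\mathcal O$ is continuous, and with $\phi(u)=\mathbb E[e^{(1+iu)X_T}]$ it satisfies
$$
0\le\mathcal O(x)\le e^{TR}e^{-|x|},\qquad\mathcal F\mathcal O(u)=\frac{1-\phi(u)}{u(u-i)}.\tag{2.6}
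$$
The bound follows from $(e^{X_T}-e^x)_+\le e^{2X_T-x}$ and the formula from Fubini's theorem. We write $\mathcal O_P$ for the option function of the model $P$.

As in [2, 18], we observe
$$
O_j=\mathcal O(x_j)+\delta_j\xi_j,\qquad j=1,\dots,N .
$$
Let $I_1,\dots,I_N$ be intervals that partition $[-A,A]$, with $x_j\in I_j$. Put $\Delta=\max_j|I_j|$, $\delta=\max_j\delta_j$ and
$$
\varepsilon=\Delta^{3/2}+\Delta^{1/2}\delta,\qquad L=\log(1/\varepsilon).
$$

**Assumption 1.** The $\xi_j$ are independent with $\mathbb E[e^{t\xi_j}]\le e^{t^2/2}$ for all real $t$. Moreover, $0<\delta_j\le1$ and $2L\le A\le5L$.

The upper bound on $A$ can always be arranged by dropping quotes far from the money. Assumption 1 is in force throughout. All statements are made for $\varepsilon\le\varepsilon_0(T,R)$, and in particular $TR\le L$. Lower bounds are proved under the following additional condition.

**Assumption 2.** The $\xi_j$ are standard normal, and $|I_j|=\Delta$ and $\delta_j=\delta\ge\Delta$ for all $j$.

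### 2.3. Representation of the characteristic function

The next proposition is the source of the regularization. The symbol $\mathbf E$ denotes expectation over auxiliary randomness, which has nothing to do with the data.

**Proposition 2.3.** *There is a finite set $\mathcal D_\varepsilon$ of characteristic functions, with $\log\#\mathcal D_\varepsilon\lesssim L^3$, that has the following property. For every $P\in\mathcal L_0(R)$ there is a random element $a$ of $\mathcal D_\varepsilon$ such that, for all $|u|\le2\varepsilon^{-3}$,*
$$
|\mathbf E[a(u)]-\phi_P(u)|\le\varepsilon^4,\qquad\mathbf E[|a(u)|^2]\le3|\phi_P(u)|^2+2\varepsilon^2.\tag{2.7}
$$

The first inequality holds for any sufficiently tight law, by mixing point masses. The content lies in the second: on average, the components of the mixture are small wherever $\phi_P$ is small. A union bound controls the correlation of the noise with each element of $\mathcal D_\varepsilon$, relative to the size of that element. By (2.7) this control passes to $\phi_P$ on any given set of frequencies. Thus a Lévy model can follow the noise at high frequencies only if its characteristic function is large there, and the least squares criterion charges for that.

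## 3. Estimation procedure

### 3.1. Definition of the estimator

Let $s\in\{0,1\}$ and let $\mathcal M\subset\mathcal L_s(R)$ be nonempty. The main case is $\mathcal M=\mathcal L_s(R)$. A *least squares estimator* over $\mathcal M$ is any measurable $\hat P\in\mathcal M$ with
$$
\sum_{j=1}^N|I_j|\big(O_j-\mathcal O_{\hat P}(x_j)\big)^2\le\inf_{Q\in\mathcal M}\sum_{j=1}^N|I_j|\big(O_j-\mathcal O_Q(x_j)\big)^2+\varepsilon^2.\tag{3.1}
$$
One exists, since the infimum may be taken over a fixed countable subset of $\mathcal M$.

For a Borel set $J\subset\{|u|\ge1\}$ put $\|a\|_J^2=\int_J|a(u)|^2u^{-4}du$. By (2.6) and Plancherel's identity,
$$
\|\phi_Q-\phi_P\|_J\le4\|\mathcal O_Q-\mathcal O_P\|.\tag{3.2}
$$
The effective dimension $m_0(P)$ was defined in (1.1). Its counterpart under self-decomposability is
$$
m_1(P)=\inf_{U\ge1}\Big\{U+\frac{\|\phi_P\|_{\{|u|>U\}}}{\varepsilon U}\Big\}.
$$

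### 3.2. Convergence rates for the prices

**Theorem 3.1.** *Let $\mathcal O$ be admissible and let $\hat P$ be a least squares estimator over $\mathcal M\subset\mathcal L_s(R)$. With probability at least $1-\varepsilon^2$,*
$$
\|\mathcal O_{\hat P}-\mathcal O\|^2\le C\inf_{P\in\mathcal M}\Big\{\|\mathcal O_P-\mathcal O\|^2+\varepsilon^2L^{3+2s}m_s(P)\Big\}.
$$

By (2.6) the same bound holds in expectation. For $s=0$ the proof uses $R$ only through $TR\le L$, and $C$ is numerical. One may then take $R=L/T$, so that not even a moment bound has to be known.

For $P=(\sigma,\nu)$ and $\eta\in(0,1]$ consider the neighbourhood
$$
\mathcal N_0(P,\eta)=\Big\{(\sigma,\nu+\pi):\ \pi\ge0,\ \int(1+e^{2x})\,\pi(dx)\le\eta\Big\}.
$$

**Theorem 3.2.** *Grant Assumption 2. For every $P\in\mathcal L_0(R)$ and $\eta\in(0,1]$,*
$$
\inf_{\tilde{\mathcal O}}\ \sup_{Q\in\mathcal N_0(P,\eta)}\mathbb P_Q\Big(\|\tilde{\mathcal O}-\mathcal O_Q\|^2\ge c_0\,\eta^2\,\frac{\varepsilon^2m_0(P)}{\log m_0(P)}\Big)\ge\frac12,
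$$
*where the infimum is over all estimators.*

Every $Q\in\mathcal N_0(P,\eta)$ lies in $\mathcal L_0(R+1)$ and has $|\phi_Q|\le|\phi_P|$, so that $m_0(Q)\le m_0(P)$. Hence $\varepsilon^2m_0(P)$ is the local minimax risk at every model, up to a power of $L$, and least squares over $\mathcal L_0(R+1)$ attains it.

When $m_0(P)$ is logarithmic, optimality extends to all loss functions. Let $d$ be any pseudometric on $\mathcal M$, for instance the absolute difference of the prices of an exotic option. Following Donoho and Liu [7] and Cai and Low [3], we measure the difficulty at $P$ by the local modulus
$$
\varpi_d(r)=\sup\{d(P,Q):Q\in\mathcal M,\ \|\mathcal O_Q-\mathcal O_P\|\le r\}.
$$

**Corollary 3.3.** *Let $P\in\mathcal M\subset\mathcal L_0(R)$ satisfy $|\phi_P(u)|\le b^{-1}e^{-b|u|^\beta}$ for some $b,\beta>0$. With $\mathbb P_P$-probability at least $1-\varepsilon^2$, simultaneously for all $d$,*
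$$
d(\hat P,P)\le\varpi_d\big(C_{b,\beta}\,\varepsilon L^{3/2+1/(2\beta)}\big).
$$
*Conversely, grant Assumption 2 and let $t<\varpi_d(\varepsilon)$. Then there is $Q\in\mathcal M$ such that every estimator has error at least $t/2$ with probability at least $c_0$, either under $P$ or under $Q$.*

### 3.3. Convergence rates for the triplet

For general models we use the bounded Lipschitz distance, and for self-decomposable models a weighted $L^1$ distance of the $k$-functions:
$$
d_0(P,Q)=\sup_{|g|\le1,\ \operatorname{Lip}(g)\le1}\int g\,d(\bar\nu_P-\bar\nu_Q),\qquad
d_1(P,Q)=\int x^2e^x|k_P(x)-k_Q(x)|\,dx .
$$
Let $\bar\phi_P(U)=\sup_{|u|\ge U}|\phi_P(u)|$. This function is continuous, positive and nonincreasing. For $t>0$ let $U_s(P,t)$ be the unique solution $U>0$ of
$$
\bar\phi_P(U)=t\,U^{s+5/2}.
$$
Monotonicity of $\bar\phi_P$ gives
$$
U_s(P,\Lambda t)\le U_s(P,t)\le\Lambda^{2/5}U_s(P,\Lambda t),\qquad\Lambda\ge1.\tag{3.3}
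$$
From (2.2) and $\|\phi_P\|_{\{|u|>U\}}\le\bar\phi_P(U)U^{-3/2}$ we also obtain
$$
\sqrt L\lesssim U_s(P,\varepsilon)\le\varepsilon^{-2/5},\qquad m_s(P)\le3U_s(P,\varepsilon).\tag{3.4}
$$

**Theorem 3.4.** *Let $\hat P$ be a least squares estimator over $\mathcal M\subset\mathcal L_s(R)$, and let the true model $P\in\mathcal M$ be $K$-regular. With probability at least $1-\varepsilon^2$,*
$$
d_s(\hat P,P)\lesssim\frac K{U_s(P,L^{12}\varepsilon)} .
$$

By Lemma 2.2, regularity is automatic for $s=1$. For $P\in\mathcal L_1(R)$, let $\mathcal N_1(P,\eta)\subset\mathcal L_1(R+1)$ consist of the models obtained by adding to $k_P$ a self-decomposable $k$-function bounded by $\eta e^{-3|x|}$.

**Theorem 3.5.** *Grant Assumption 2. For $s\in\{0,1\}$, every $P\in\mathcal L_s(R)$ and $\eta\in(0,1]$,*
$$
\inf_{\tilde P}\ \sup_{Q\in\mathcal N_s(P,\eta)}\mathbb E_Q[d_s(\tilde P,Q)]\gtrsim\frac\eta{U_s(P,\varepsilon/L)} .
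$$

**Remark 3.6.** On $\mathcal N_0(P,1)$ we have $e^{-T}\le|\phi_Q/\phi_P|\le1$. On $\mathcal N_1(P,\eta)$ we have $(1+u^2)^{-T\eta}\le|\phi_Q/\phi_P|\le1$. For regular $P$, the models in $\mathcal N_0(P,1)$ and in $\mathcal N_1(P,1/L)$ are therefore uniformly regular, and $U_s(Q,\varepsilon)$ is of the same order as $U_s(P,\varepsilon)$. By (3.3), Theorems 3.4 and 3.5 match on these neighbourhoods up to a power of $L$.

## 4. Adaptive confidence sets

The estimator adapts without being told anything about $P$. A confidence statement also requires knowledge of the rate. Over scales of Sobolev classes, honest confidence balls can adapt only within a limited range of smoothness, see Robins and van der Vaart [14]. For Lévy models the rate can be read off from the fit. With $\Lambda_s=L^{3+2s}$ define
$$
\mathcal C=\Big\{Q\in\mathcal M:\ \|\mathcal O_Q-\mathcal O_{\hat P}\|^2\le C_*\,\varepsilon^2\Lambda_s\big(m_s(\hat P)+\Lambda_s\big)\Big\}.
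$$

**Theorem 4.1.** *There is a constant $C_*=C_*(T,R)$ such that, for every $P\in\mathcal M\subset\mathcal L_s(R)$, the following hold with $\mathbb P_P$-probability at least $1-\varepsilon^2$:*

(i) $P\in\mathcal C$;

(ii) $\|\mathcal O_Q-\mathcal O_P\|^2\lesssim\varepsilon^2\Lambda_s(m_s(P)+\Lambda_s)$ *for all* $Q\in\mathcal C$;

(iii) *if $P$ is $K$-regular, then $d_s(Q,P)\lesssim K/U_s(P,L^{12}\varepsilon)$ for all $Q\in\mathcal C$.*

No model is excluded from the coverage statement, and the sample is not split. The ranges of arbitrary functionals over $\mathcal C$ are simultaneous confidence sets. A parametric family in $\mathcal M$ can be tested against all of $\mathcal M$ by rejecting it when it does not meet $\mathcal C$.

## 5. Examples and discussion

### 5.1. Examples

Constants may now depend on $P$. Two types of decay cover the usual models, and both imply regularity.

The first is $|\phi_P(u)|\asymp|u|^{-T\alpha}$ for $|u|\ge1$. It holds for compound Poisson models with $\alpha=0$. By Lemma 2.2(ii) it also holds for the variance gamma model and, more generally, if $\sigma=0$ and $k$ has bounded variation and is Hölder continuous at $0+$ and $0-$. Here $m_0(P)\asymp\varepsilon^{-2/(5+2T\alpha)}$.

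The second is $-\log|\phi_P(u)|\asymp|u|^\beta$ for large $|u|$. It holds with $\beta=2$ whenever $\sigma>0$, with $\beta=1$ for the normal inverse Gaussian model, and for tempered stable models of index $\beta\in(0,2)$. Here $m_0(P)\asymp U_s(P,\varepsilon)\asymp L^{1/\beta}$.

| Decay of $\phi_P$ | Prices, over $\mathcal L_0$ | Triplet in $d_0$, over $\mathcal L_0$ | $k$-function in $d_1$, over $\mathcal L_1$ |
|---|---|---|---|
| polynomial of order $T\alpha$ | $\varepsilon^{(4+2T\alpha)/(5+2T\alpha)}$ | $\varepsilon^{2/(5+2T\alpha)}$ | $\varepsilon^{2/(7+2T\alpha)}$ |
| exponential of order $\beta$ | $\varepsilon$ | $L^{-1/\beta}$ | $L^{-1/\beta}$ |

The two entries $L^{-1/\beta}$ are exact up to constants. The others are exact up to powers of $L$.

### 5.2. Discussion

The exponent $2/(7+2T\alpha)$ is the one found in [18, Theorem 3.4] for the $L^2$ loss, when $k$ has one derivative and the cut-off is tuned to $\alpha$. In the loss $d_1$, monotonicity replaces both the derivative and the tuning.

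For the prices, least squares does more than imitate the best cut-off. Keeping the frequencies in $S$ leads to the bias–variance bound $\varepsilon^2|S|+\|\phi_P\|_{\mathbb R\setminus S}^2$. Under polynomial decay this gives at best the rate $\varepsilon^{(3+2T\alpha)/(4+2T\alpha)}$, which is slower by a power of $\varepsilon$.

These results are compatible with the instability observed in [5]. Minimizers of (3.1) need not be unique and may be far apart in stronger metrics, but our bounds hold for all of them. If a nonnegative penalty is added to the criterion, the proof of Theorem 3.1 goes through with the penalty of $P$ added inside the infimum. This gives rates for entropy penalization as well. Since only the law of $X_T$ is used, the results also apply to Sato processes at a single maturity.

Several questions remain open. The powers of $L$ are certainly not sharp. For models that are not regular we determine the rate for the prices, but give only a lower bound for the triplet. We do not show that least squares benefits from additional smoothness of $k$, as the estimator of [18] does. Finally, (3.1) is a nonconvex problem, and we give no algorithm for it.

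## 6. Proofs

### 6.1. Proof of Proposition 2.3

We apply Maurey's empirical method [11] separately to each of $n=\lceil L\rceil$ convolution factors. Let $Y_{pq}$, for $p\le n$ and $q\le20n$, be independent with law $e^x\,\mathbb P(X_{T/n}\in dx)$. This is a probability measure with characteristic function $e^{T\psi_P/n}$, and $\mathbf E[e^{|Y_{pq}|}]\le1+e^{TR/n}\le4$. Put
$$
a_0(u)=\prod_{p=1}^n\Big(\frac1{20n}\sum_{q=1}^{20n}e^{iuY_{pq}}\Big).
$$
By independence $\mathbf E[a_0(u)]=\phi_P(u)$ and, with $t=|\phi_P(u)|^{2/n}$,
$$
\mathbf E[|a_0(u)|^2]=\Big(t+\frac{1-t}{20n}\Big)^n.
$$
If $t\ge1/20$, this is at most $t^n(1+1/n)^n\le3|\phi_P(u)|^2$. Otherwise it is at most $10^{-n}\le\varepsilon^2$.

Define $a$ by replacing each $Y_{pq}$ with a nearest point of $\varepsilon^8\mathbb Z\cap[-5L,5L]$. Let $\mathcal D_\varepsilon$ be the set of all products formed from such points. It has at most $(10L\varepsilon^{-8}+1)^{20n^2}$ elements.

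Let $|u|\le2\varepsilon^{-3}$. If all $|Y_{pq}|\le5L$, then $|a(u)-a_0(u)|\le2n\varepsilon^5$. The complementary event has probability at most $80n^2\varepsilon^5$. Thus $\mathbf E|a(u)-a_0(u)|\le\varepsilon^4$. Since $|a|^2\le|a_0|^2+2|a-a_0|$, both claims follow. ∎

### 6.2. The stochastic error

Write
$$
\|f\|_N^2=\sum_j|I_j||f(x_j)|^2,\qquad Z(f)=\sum_j|I_j|\delta_j\xi_jf(x_j).
$$
Let $f\in L^2(\mathbb R)$ be continuous with $|\mathcal Ff(u)|\lesssim u^{-2}$. Splitting the frequencies at $|u|=1/(2\Delta)$ gives $\Delta\|f'\|\le\frac12\|f\|+O(\Delta^{3/2})$. By the Cauchy–Schwarz inequality on each $I_j$, the norms $\|f\|_N$ and $\|f\mathbf 1_{[-A,A]}\|$ differ by at most $\Delta\|f'\|$. This proves the first inequality in
$$
\|f\|_N\le\tfrac32\|f\|+O(\varepsilon),\qquad\|f\|\le2\|f\|_N+O(\varepsilon).\tag{6.1}
$$
The second holds if $f$ is a difference of admissible option functions, because then $\|f\mathbf 1_{\{|x|>A\}}\|\le e^{TR-A}\le\varepsilon$.

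Since $|I_j|\delta_j^2\le\varepsilon^2$, Assumption 1 yields for every fixed complex-valued $f$
$$
\mathbb P\big(|Z(f)|>2t\varepsilon\|f\|_N\big)\le4e^{-t^2/2}.\tag{6.2}
$$
Put $\zeta(u)=\sum_j|I_j|\delta_j\xi_je^{-iux_j}$ and $W=\sum_j|I_j||\xi_j|$. Then $|\zeta|\le W$ and $|\zeta'|\le AW$. By convexity $\mathbb E[e^{tW/(2A)}]\le2e^{t^2/2}$. Combining this with (6.2) on a frequency grid of mesh $\varepsilon^3$, with $t=5\sqrt L$, we find that the event
$$
\Omega_0=\Big\{W\le\varepsilon^{-1},\ \sup_{|u|\le2\varepsilon^{-3}}|\zeta(u)|\le C\varepsilon L\Big\}
$$
has probability at least $1-\varepsilon^3$.

For a Borel set $J\subset\{|u|\ge1\}$ and a bounded function $a$ define
$$
Z_J(a)=\frac1{2\pi}\int_J\frac{a(u)\zeta(u)}{u(u-i)}\,du .
$$
On $\Omega_0$ we have $|Z_J(a)|\le\varepsilon^{-1}\sup_J|a|$. A uniform error $O(\varepsilon^3)$ in $a$ therefore changes $Z_J(a)$ by $O(\varepsilon^2)$.

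Suppose that $B$ and $J$ partition an interval $[-v,v]$ with $\varepsilon^{-3}\le v\le2\varepsilon^{-3}$. For $f=\mathcal O_Q-\mathcal O_P$, Fourier inversion gives $Z(f)=(2\pi)^{-1}\int\zeta\,\mathcal Ff$. Hence, on $\Omega_0$,
$$
|Z(f)|\le C\varepsilon L|B|^{1/2}\|f\|+|Z_J(\phi_P-\phi_Q)|+\varepsilon^2.\tag{6.3}
$$

We say that a class of functions on $J$ has *entropy at most $H$* if it contains an $\varepsilon^3$-net for the supremum norm with at most $e^H$ elements.

**Lemma 6.1.** *Let $J$ be fixed and let $\mathcal A$ be a fixed class of measurable functions on $J$, bounded by $O(1)$, with entropy at most $H$, where $H\ge L$. On $\Omega_0$, outside an event of probability at most $\varepsilon^3$, every deterministic or random element $a$ of $\mathcal A$ satisfies*
$$
|Z_J(\mathbf E[a])|\lesssim\varepsilon\sqrt H\,\big(\mathbf E[\|a\|_J^2]^{1/2}+\varepsilon\big).
$$

*Proof.* We have $Z_J(a)=Z(f_a)$, where $\mathcal Ff_a=\mathbf 1_Ja/(u(u-i))$. By (6.1), $\|f_a\|_N\lesssim\|a\|_J+\varepsilon$. Apply (6.2) with $t=3\sqrt H$ to each element of the net. The exceptional probability is at most $4e^{-7H/2}\le\varepsilon^3$. On $\Omega_0$, the bound $|Z_J(a)|\lesssim\varepsilon\sqrt H(\|a\|_J+\varepsilon)$ extends from the net to all of $\mathcal A$. Linearity of $Z_J$ and Jensen's inequality finish the proof. ∎

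### 6.3. Proof of Theorem 3.1

Fix $P\in\mathcal M$ attaining the infimum up to a factor two, and put $r^2=\varepsilon^2L^{3+2s}m_s(P)$. We will show that, with probability at least $1-\varepsilon^2$,
$$
|Z(f)|\lesssim r(\|f\|+r)\qquad\text{for all }f=\mathcal O_Q-\mathcal O_P,\ Q\in\mathcal L_s(R).\tag{6.4}
$$
This suffices. Indeed, for $f=\mathcal O_{\hat P}-\mathcal O_P$, expanding the squares in (3.1) gives
$$
\|\mathcal O_{\hat P}-\mathcal O\|_N^2\le\|\mathcal O_P-\mathcal O\|_N^2+2Z(f)+\varepsilon^2.
$$
By (6.1) and (6.4), $\|f\|^2\lesssim\|\mathcal O_P-\mathcal O\|^2+r\|f\|+r^2$, and the theorem follows.

#### General models ($s=0$)

Choose $S\supset[-1,1]$ with $|S|+\tau/\varepsilon\le2m_0(P)$, where $\tau=\|\phi_P\|_{\mathbb R\setminus S}$. Put $B=[-\varepsilon^{-3},\varepsilon^{-3}]\cap S$ and $J=[-\varepsilon^{-3},\varepsilon^{-3}]\setminus S$. Lemma 6.1 for $\mathcal A=\mathcal D_\varepsilon$, together with (2.7) and (3.2), shows that simultaneously for all $Q\in\mathcal L_0(R)$,
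$$
|Z_J(\phi_Q)|\lesssim\varepsilon L^{3/2}(\|\phi_Q\|_J+\varepsilon)\le\varepsilon L^{3/2}(\tau+4\|f\|+\varepsilon).
$$
This includes $Q=P$. Inserting the bound in (6.3), we get
$$
|Z(f)|\lesssim\varepsilon L^{3/2}\big(m_0(P)^{1/2}\|f\|+\varepsilon\,m_0(P)\big),
$$
which implies (6.4).

#### Self-decomposable models ($s=1$)

The additional gain comes from the fact that, after a linear phase is removed, $\phi_Q$ varies slowly as a function of $\log|u|$.

*Step 1: Frequency cells.* Choose $U\ge1$ with $U+\tau/(\varepsilon U)\le2m_1(P)$, where now $\tau=\|\phi_P\|_{\{|u|>U\}}$. By (3.4), $U\le1/\varepsilon$. Let $u_l=U(1+1/U)^l$ and let $l^*$ be the first index with $u_{l^*}\ge\varepsilon^{-3}$. Then $l^*\lesssim UL$. Put $B=[-U,U]$ and $J=\{U<|u|\le u_{l^*}\}$, and divide $J$ into the cells $\pm(u_l,u_{l+1}]$.

Let $u$ lie in a cell $E$, and let $u_E$ be the endpoint of $E$ nearer to zero. For $c\in\mathbb R$ define
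$$
\Pi_cb(u)=\frac{\int_Ee^{ic(u-t)}b(t)t^{-4}dt}{\int_Et^{-4}dt},\qquad
\mathcal I_cb(u)=\int_{u_E}^ue^{ic(u-t)}b(t)\frac{dt}t .
$$
The operator $\Pi_c$ is the orthogonal projection, for $\|\cdot\|_J$, onto the functions that are a multiple of $e^{icu}$ on each cell. It does not increase the supremum norm. Write $\Pi_c^\perp=\mathrm{Id}-\Pi_c$. Since $|E|=|u_E|/U$, and $t^{-4}$ varies by at most a factor $16$ on $E$,
$$
\sup|\mathcal I_cb|\le U^{-1}\sup|b|,\qquad\|\mathcal I_cb\|_J\le4U^{-1}\|b\|_J.\tag{6.5}
$$

*Step 2: The derivative of the exponent.* Let $Q\in\mathcal L_1(R)$ have volatility $\sigma$ and mixing measure $\varrho$. Put
$$
M(v)=\sigma^2v^2+\int\min(1,v^2y^2)\varrho(dy).
$$
The function $\operatorname{Cin}(t)=\int_0^t(1-\cos x)\,dx/x$ is at least $\min(1,t^2)/5$. By (2.2) and (2.4), restricting the jumps to $[-1,1]$,
$$
-\operatorname{Re}\psi_Q(u)\ge M(|u|)/14,\qquad|u|\ge1 .
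$$
Let $V$ be the first of $u_0,\dots,u_{l^*}$ with $TM(V)\ge42L$, or $V=u_{l^*}$ if there is none. Then $|\phi_Q|\le\varepsilon^3$ on $J\setminus[-V,V]$. If $V=u_0$, we take $c=0$ and $\lambda=0$ in what follows. Otherwise $M(V)\lesssim L$, because $M(2v)\le4M(v)$.

Write $z=1+it$ and $\ell(y)=\int_0^y(e^x-1)\,dx/x$. By (2.1) and (2.4),
$$
\psi_Q'(t)=i\sigma^2\big(z-\tfrac12\big)+\int\gamma_y(t)\varrho(dy),
$$
where
$$
\gamma_y(t)=i\,\frac{e^{zy}-1}z-i\ell(y)=i\sum_{p\ge2}\frac{y^p}{p!}\Big(z^{p-1}-\frac1p\Big).
$$
Differentiation under the integral is justified by (2.5). For $1\le|t|\le V$ define
$$
\beta_{y,V}(t)=\frac{t\gamma_y(t)}{V^2y^2}\quad\text{if }|y|\le\frac1V,\qquad
\beta_{y,V}(t)=\frac{it(e^{zy}-1)}{z(1+e^y)}\quad\text{if }|y|>\frac1V,
$$
with the continuous extension at $y=0$. Set $\beta_{y,V}(t)=0$ for $|t|>V$.

Using $|t(z^{p-1}-1/p)|\le(2V)^p$, we see that $|\beta_{y,V}|\le e^2$. We also see that $\beta_{y,V}$ is Lipschitz in $y$ with constant $O(V)$ on each of the three intervals separated by $\pm1/V$.

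Let $\lambda$ be the measure with mass $2T\sigma^2V^2$ at zero that equals $TV^2y^2\varrho(dy)$ on $0<|y|\le1/V$ and $T(1+e^y)\varrho(dy)$ on $|y|>1/V$. Let $c=-T\int_{|y|>1/V}\ell\,d\varrho$. Then
$$
t\big(T\psi_Q'(t)-ic\big)=\int\beta_{y,V}(t)\lambda(dy),\qquad t\in J\cap[-V,V].
$$
By (2.5), $\lambda(\mathbb R)+|c|\lesssim M(V)+1\lesssim L$.

*Step 3: A random representation.* On each cell in $[-V,V]$, integrate the derivative of $e^{-ict}\phi_Q(t)$ from $u_E$ to $u$. The boundary term is annihilated by $\Pi_c^\perp$. On the other cells $|\phi_Q|\le\varepsilon^3$. Therefore, uniformly on $J$,
$$
\Pi_c^\perp\phi_Q=\int\Pi_c^\perp\mathcal I_c(\phi_Q\beta_{y,V})\,\lambda(dy)+O(\varepsilon^3).\tag{6.6}
$$
In particular, by (6.5),
$$
\|\Pi_c^\perp\phi_Q\|_J\lesssim LU^{-1}\|\phi_Q\|_J+\varepsilon.\tag{6.7}
$$

Replacing $y$ by the nearest point of $[-10L,10L]$ changes the integral in (6.6) by $O(\varepsilon^3)$. Indeed, $\lambda((10L,\infty))\lesssim\varepsilon^5$ by (2.5), and $|\beta_{y,V}-\beta_{-10L,V}|\lesssim\varepsilon^{10}$ for $y<-10L$.

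Let $Y$ be drawn from the normalized measure $\lambda$ and truncated in this way, with $Y=0$ if $\lambda=0$. Independently, let $a$ be the random element that Proposition 2.3 assigns to $Q$. With $b=\Pi_c^\perp\mathcal I_c(a\beta_{Y,V})$, formulas (2.7), (6.5) and (6.6) give
$$
\Pi_c^\perp\phi_Q=\lambda(\mathbb R)\,\mathbf E[b]+O(\varepsilon^3),\qquad
\mathbf E[\|b\|_J^2]^{1/2}\lesssim U^{-1}\|\phi_Q\|_J+\varepsilon.\tag{6.8}
$$

*Step 4: Conclusion.* We apply Lemma 6.1 to three classes, none of which depends on $Q$. In each of them $c$ ranges over $[-CL,CL]$.

- $\mathcal A_1$ consists of all $\Pi_c^\perp\mathcal I_c(a\beta_{y,V})$ with $a\in\mathcal D_\varepsilon$, $|y|\le10L$ and $V\in\{u_0,\dots,u_{l^*}\}$.
- $\mathcal A_2$ consists of all $\Pi_c^\perp\phi_P$.
- $\mathcal A_3$ consists of all functions that equal $b_Ee^{icu}$ on each cell $E$, with $|b_E|\le2$.

The members depend on $c$ and $y$ in a piecewise Lipschitz way, with constants $O(\varepsilon^{-3})$. The entropies are therefore $O(L^3)$, $O(L)$ and $O(UL^2)$, respectively.

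Decompose
$$
\phi_P-\phi_Q=\Pi_c(\phi_P-\phi_Q)+\Pi_c^\perp\phi_P-\Pi_c^\perp\phi_Q .
$$
The first term lies in $\mathcal A_3$ and has $\|\cdot\|_J$-norm at most $4\|f\|$. The second lies in $\mathcal A_2$ and has norm at most $4\|f\|+\|\Pi_c^\perp\phi_Q\|_J$, to which (6.7) applies. The third is covered by (6.8) and $\mathcal A_1$. Together with (6.3) we obtain
$$
|Z(f)|\lesssim\varepsilon L\sqrt U(\|f\|+\varepsilon)+\varepsilon L^{5/2}\big(U^{-1}\|\phi_Q\|_J+\varepsilon\big).
$$
Now $\|\phi_Q\|_J\le\tau+4\|f\|$, $U\le2m_1(P)$ and $\tau/U\le2\varepsilon m_1(P)$. This proves (6.4). ∎

### 6.4. Proof of Theorem 3.2 and Corollary 3.3

Under Assumption 2 we have $\varepsilon\le2\Delta^{1/2}\delta$. By (6.1), the Kullback–Leibler divergence satisfies
$$
\mathrm{KL}(\mathbb P_Q,\mathbb P_{Q'})=\frac{\|\mathcal O_Q-\mathcal O_{Q'}\|_N^2}{2\Delta\delta^2}\lesssim\frac{\|\mathcal O_Q-\mathcal O_{Q'}\|^2}{\varepsilon^2}+1.\tag{6.9}
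$$
Any test between two hypotheses errs with probability at least $e^{-\mathrm{KL}}/4$ under one of them [20, Theorem 2.2]. This proves the second part of Corollary 3.3. The first part is Theorem 3.1, since a suitable interval $S$ in (1.1) gives $m_0(P)\le C_{b,\beta}L^{1/\beta}$.

We turn to Theorem 3.2 and write $m=m_0(P)$. Let $u_*=\sqrt{L/(TR)}$. By (2.2), $|\phi_P|\ge\varepsilon^{1/2}$ on $[-u_*,u_*]$. If $|S|\le u_*$, the second term in (1.1) is at least $\varepsilon^{-1/2}u_*^{-3/2}\ge u_*$. Hence $m\ge u_*$, and $n:=\lfloor m/30\rfloor$ is large uniformly in $P$.

*Step 1: Perturbations.* For $y\in[1,2]$ put $q(y)=(1-e^{-y})/(e-1)\in(0,1)$. Let $\pi_y$ have mass $e^{-y}/T$ at $y$ and mass $e\,q(y)/T$ at $-1$. Then $\int(e^x-1)\pi_y(dx)=0$, so adding $\pi_y$ to $\nu$ adds
$$
\chi_y(u)=e^{iuy}-1+q(y)(e^{-iu}-1)
$$
to $T\psi_P$. Note that $|\chi_y(u)|\le\min(4,3|u|)$. The functions $v_y=\phi_P\chi_y/(u(u-i))$ depend continuously on $y$ in $L^2(\mathbb R)$. Their inner products are real, since $v_y(-u)=\overline{v_y(u)}$.

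*Step 2: No small subspace approximates all $v_y$.* We claim that every subspace $F\subset L^2(\mathbb R)$ of dimension less than $n$ satisfies
$$
\max_{y\in[1,2]}\operatorname{dist}(v_y,F)\ge\varepsilon m/4.\tag{6.10}
$$
Let $g=\mathbf 1_{\{|u|>1\}}\phi_P/(u(u-i))$. Let $F'$ be spanned by $g$, $ge^{-iu}$ and the restrictions of the elements of $F$ to $\{|u|>1\}$. Then $\dim F'\le n+1$ and $\operatorname{dist}(v_y,F)\ge\operatorname{dist}(ge^{iuy},F')$.

Choose an orthonormal basis $(e_l)$ of $L^2[1,2]$ such that $g\,\mathcal Fe_l$ is orthogonal to $F'$ for all $l>n+1$. Put $p=\sum_{l\le n+1}|\mathcal Fe_l|^2$. We have $\sum_l|\mathcal Fe_l|^2\equiv1$ and $\int p=2\pi(n+1)$. By Parseval's identity,
$$
\int_1^2\operatorname{dist}(ge^{iuy},F')^2dy=\sum_l\operatorname{dist}(g\,\mathcal Fe_l,F')^2\ge\int|g|^2(1-p)\,du .
$$
The set $S=[-1,1]\cup\{p>1/2\}$ has measure at most $2+4\pi(n+1)\le m/2$. By the definition of $m$, it follows that $\|\phi_P\|_{\mathbb R\setminus S}\ge\varepsilon m/2$. The last integral is at least $\frac14\|\phi_P\|_{\mathbb R\setminus S}^2$, which proves (6.10).

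*Step 3: Choice of the jump sizes.* As in the construction of an Auerbach basis, choose $y_1,\dots,y_n\in[1,2]$ to maximize the determinant of the Gram matrix $G$ of $v_{y_1},\dots,v_{y_n}$. Successive use of (6.10) shows that the maximum is positive. By maximality, each $y_j$ maximizes the distance of $v_y$ from the span of the other $n-1$ vectors. The square of this distance is $1/(G^{-1})_{jj}$. Hence
$$
(G^{-1})_{jj}\le16/(\varepsilon m)^2,\qquad j=1,\dots,n .
$$

*Step 4: The hypotheses.* Let $\kappa$ be a small constant multiple of $\eta$, and let $\theta=\kappa\varepsilon/\sqrt{\log m}$. For $\omega\in\{-1,1\}^n$ put $b(\omega)=\theta G^{-1/2}\omega$. By Hoeffding's inequality and a union bound, at least half of all $\omega$ satisfy
$$
\max_j|b_j(\omega)|\le\sqrt{2\log(4n)}\,\frac{4\theta}{\varepsilon m}\le\frac{6\kappa}m .
$$
A Hamming ball of radius $n/4$ contains at most $2^ne^{-n/8}$ points. We can thus select at least $e^{n/8}/2$ of these $\omega$ such that $n\le|\omega-\omega'|^2\le4n$ for all distinct pairs.

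For the selected $\omega$, let $Q_\omega$ arise from $P$ by adding the measure $\sum_j(6\kappa/m+b_j(\omega))\pi_{y_j}$. The coefficients are nonnegative and their sum is at most $2\kappa/5$. For small $\kappa/\eta$ we therefore have $Q_\omega\in\mathcal N_0(P,\eta)$ and $T|\psi_{Q_\omega}-\psi_P|\le1/2$ on $\mathbb R$.

On the disc of radius $1/2$ the exponential function changes distances by a factor between $1/3$ and $2$. By (2.6),
$$
\|\mathcal O_{Q_\omega}-\mathcal O_{Q_{\omega'}}\|\asymp\Big\|\sum_j\big(b_j(\omega)-b_j(\omega')\big)v_{y_j}\Big\|=\theta|\omega-\omega'|\asymp\theta\sqrt n .
$$
By (6.9), all divergences are $O(\kappa^2n+1)$.

Fano's inequality states that any test among $M$ hypotheses has maximal error probability at least $1-(\max\mathrm{KL}+\log2)/\log M$. Here $\log M\ge n/8-\log2$, so this is at least $1/2$ for small $\kappa$ and large $n$. Apply it to the test that selects the hypothesis nearest to $\tilde{\mathcal O}$. Since $\theta^2n\asymp\eta^2\varepsilon^2m/\log m$, the theorem follows. ∎

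### 6.5. Proof of Theorems 3.4 and 4.1

Both results follow from Theorem 3.1 and a deterministic stability estimate.

**Lemma 6.2.** *Let $P,Q\in\mathcal L_s(R)$ and let $P$ be $K$-regular. If $\|\mathcal O_Q-\mathcal O_P\|\lesssim\varepsilon L^5U_s(P,\varepsilon)^{1/2}$, then $d_s(P,Q)\lesssim K/U_s(P,L^{12}\varepsilon)$.*

*Proof.* Put $U'=U_s(P,L^{12}\varepsilon)$, $U=U'/K$ and $r=\varepsilon L^8\sqrt{U'}$. Since $d_s\lesssim1$ by (2.3), we may assume $U\ge1$. By (3.3), the function $f=\mathcal O_Q-\mathcal O_P$ has $\|f\|\le r$. Regularity gives
$$
|\phi_P(u)|\ge\bar\phi_P(U')/K\ge L^4rU^{2+s},\qquad|u|\le U .
$$
Splitting the integral at $|x|=L$ and using (2.6), we get $\|f\|_{L^1}\lesssim\sqrt L\,r$. Hence $|\phi_Q/\phi_P-1|\le1/2$ on $[-U,U]$.

The function $D=T(\psi_Q-\psi_P)$ is continuous and vanishes at zero. On $[-U,U]$ it is therefore the principal logarithm of $\phi_Q/\phi_P$, and $|D|\le2|u(u-i)\mathcal Ff|/|\phi_P|$. It follows that
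$$
\big\|(1+|u|)^{s-1}D\,\mathbf 1_{[-U,U]}\big\|\lesssim L^{-4}U^{-1}.\tag{6.11}
$$

Let $\mu=\bar\nu_Q-\bar\nu_P$. Then $d_s(P,Q)$ is the supremum of $\int g(x)x^s\mu(dx)$ over $|g|\le1$, with $\operatorname{Lip}(g)\le1$ if $s=0$. Multiply $g$ by a Lipschitz cut-off that equals one on $[-3L,3L]$ and vanishes outside $[-4L,4L]$. By (2.3) this changes the integral by $O(\varepsilon)=O(1/U)$. We denote the product by $g$ again.

Let $\Theta$ be a real, even Schwartz function with $\int\Theta=1$ and $\operatorname{supp}\mathcal F\Theta\subset[-1,1]$. Put $g_U=g*(U\Theta(U\cdot))$. Replacing $g$ by $g_U$ changes the integral by $O(1/U)$. For $s=0$ this holds because $g$ is Lipschitz. For $s=1$ we move the convolution onto the densities $x|x|e^xk(x)$ of $x\bar\nu_P$ and $x\bar\nu_Q$. By (2.4) and (2.5) these have total variation $O(1)$, so smoothing changes them by $O(1/U)$ in $L^1$.

Finally, $\mathcal F\mu=-D''/T$, and $\mathcal F(x^sg_U)$ is smooth with support in $[-U,U]$. Parseval's identity and two integrations by parts give
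$$
\int g_U(x)x^s\mu(dx)=\frac1{2\pi T}\int_{-U}^U\mathcal F(x^{2+s}g_U)(-u)\,D(u)\,du .
$$
By Young's inequality, $\|x^3g_U\|\lesssim L^{7/2}$ and, for $s=0$, $\|x^2g_U\|+\|(x^2g_U)'\|\lesssim L^{5/2}$. The Cauchy–Schwarz inequality and (6.11) bound the right-hand side by $O(1/U)$. ∎

Theorem 3.4 follows from Theorem 3.1 with $\mathcal O=\mathcal O_P$, together with (3.4) and Lemma 6.2.

For Theorem 4.1 write $m=m_s(P)$ and $\hat m=m_s(\hat P)$. On the event of Theorem 3.1, the triangle inequality for $\|\cdot\|_J$ and (3.2) give
$$
|\hat m-m|\le\frac4\varepsilon\|\mathcal O_{\hat P}-\mathcal O_P\|\le4\sqrt{C\Lambda_sm}\le\frac m2+8C\Lambda_s .
$$
Thus $\hat m+\Lambda_s\asymp m+\Lambda_s$. This proves (i) for large $C_*$, and then (ii). By (3.4), the bound in (ii) is $O(\varepsilon^2L^{10}U_s(P,\varepsilon))$. Lemma 6.2 now yields (iii). ∎

### 6.6. Proof of Theorem 3.5

Let $U^*=U_s(P,\varepsilon/L)$ and $U=\max(2U^*,4\sqrt L)$. By (3.3) and (3.4), $U\asymp U^*$. Put $h=4\sqrt L/U\le1$ and $n=\lfloor1/h\rfloor$, and let $y_j=1+4jh$ for $j=1,\dots,n$. Let $\kappa$ be a small constant multiple of $\eta$. For $\omega\in\{0,1\}^n$ define
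$$
\Gamma_\omega(x)=\sum_{j=1}^n\omega_je^{-(x-y_j)^2/(2h^2)},\qquad
v_\omega=\kappa U^{-2-s}\,\Gamma_\omega\cos(U\cdot),\qquad w_\omega=v_\omega''-v_\omega' .
$$
The points $y_j$ are $4h$-separated and lie in $[1,5]$. Hence $|\Gamma_\omega^{(p)}(x)|\lesssim h^{-p}e^{-5|x|}$ for $p\le3$. Since $h^{-1}\le U$,
$$
|w_\omega(x)|+U^{-1}|w_\omega'(x)|\lesssim\kappa U^{-s}e^{-5|x|}.
$$

Let $Q_\omega$ arise from $P$ by adding the Lévy density
$$
\frac\eta4|x|^{-s}e^{-3|x|}+T^{-1}e^{-x}w_\omega(x).
$$
For small $\kappa/\eta$ the first term dominates the second in absolute value. For $s=1$ the same holds for the derivatives of the two terms after multiplication by $|x|$. Thus $Q_\omega\in\mathcal N_s(P,\eta)$.

*Closeness of neighbours.* We have $\int w_\omega=\int e^{-x}w_\omega=0$. By (2.1), the second term of the density contributes exactly $\mathcal Fw_\omega=-u(u-i)\mathcal Fv_\omega$ to $T\psi_{Q_\omega}$. The exponential function is $1$-Lipschitz on the left half-plane, and $\operatorname{Re}(\psi_{Q_\omega}-\psi_P)\le0$. Therefore
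$$
|\mathcal F(\mathcal O_{Q_\omega}-\mathcal O_{Q_{\omega'}})|\le|\phi_P|\,|\mathcal F(v_\omega-v_{\omega'})|.
$$
Let $\omega$ and $\omega'$ differ in one coordinate. On $|u|\le U/2$ the right-hand side is $O(U^{-2}e^{-h^2U^2/8})=O(U^{-2}\varepsilon^2)$. On $|u|>U/2$ its $L^2$ norm is at most a constant times
$$
\bar\phi_P(U^*)\,U^{-2-s}\sqrt h\le\frac\varepsilon L\sqrt{hU}\le\varepsilon .
$$
By (6.9), neighbouring hypotheses have bounded divergence.

*Separation.* If $\omega_j\ne\omega_j'$, then $(\omega_j-\omega_j')(\Gamma_\omega-\Gamma_{\omega'})\ge1/2$ on $[y_j-h,y_j+h]\subset[1,6]$. Since $hU=4\sqrt L$, we also have
$$
w_\omega-w_{\omega'}=-\kappa U^{-s}\big((\Gamma_\omega-\Gamma_{\omega'})\cos(U\cdot)+O(L^{-1/2})\big).
$$
In each $[y_j-h,y_j+h]$ take the largest subinterval whose endpoints are zeros of $\cos(Ux)$. Set $g(x)=-(\omega_j-\omega_j')U^{s-1}\cos(Ux)$ there, and $g=0$ elsewhere. Then $|g|\le1$, and $\operatorname{Lip}(g)\le1$ if $s=0$. Consequently,
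$$
d_s(Q_\omega,Q_{\omega'})\ge\frac1T\int g(x)x^{2+s}(w_\omega-w_{\omega'})(x)\,dx\gtrsim\frac{\kappa h}U\sum_j|\omega_j-\omega_j'| .
$$

Assouad's lemma [20, Theorem 2.12] states that, if neighbouring hypotheses have divergence at most $C$, every estimator of $\omega$ has maximal expected Hamming loss at least $ne^{-C}/4$. Apply it to the $\omega$ for which $Q_\omega$ is nearest to $\tilde P$. Since $nh\ge1/2$, the maximal risk is at least of order $\kappa/U\asymp\eta/U^*$. ∎

## Appendix: Proof of Lemma 2.2

*Part* (i). Let $\bar y$ be the point of $[-1,1]$ nearest to $y$. Jumps outside $[-1,1]$ contribute $O(1)$ to (2.2). By (2.4),
$$
-\operatorname{Re}\psi_P(u)=\frac{\sigma^2u^2}2+\int G_y(u)\varrho(dy)+O(1),\qquad G_y(u)=\int_0^{\bar y}(1-\cos ux)e^x\frac{dx}x .
$$
With $t=|u\bar y|$ we have
$$
e^{-1}\operatorname{Cin}(t)\le G_y(u)\le e\operatorname{Cin}(t),\qquad|G_y(u)-\operatorname{Cin}(t)|\le3 .
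$$
The function $\operatorname{Cin}$ is increasing, is comparable to $\log(1+t^2)$, and equals $\log t+O(1)$ for $t\ge1$. For $t\le1$, concavity gives $\log(1+K_0^2t^2)\ge t^2\log(1+K_0^2)$. Hence there is a numerical constant $K_0$ such that
$$
\operatorname{Cin}(K_0t)\ge e^2\operatorname{Cin}(t)\quad\text{for }t\le1,\qquad
\operatorname{Cin}(K_0t)\ge\operatorname{Cin}(t)+6\quad\text{for }t\ge1 .
$$
In either case $G_y(v)\ge G_y(u)$ whenever $|v|\ge K_0|u|$. Thus $|\phi_P(v)|\le C|\phi_P(u)|$ for such $u$ and $v$, and we may take $K=\max(K_0,C)$.

*Part* (ii). This is a two-sided version of the computation in the Appendix of [18]. Let $|u|\ge1$. Since $k$ is bounded, the regions $|x|<1/|u|$ and $|x|>1$ contribute $O(1)$ to (2.2). So does the replacement of $e^x$ by $1$ on $[-1,1]$. The function $t\mapsto\int_1^t\cos x\,dx/x$ is bounded on $[1,\infty)$ and $k$ has bounded variation. Integration by parts therefore gives $\int_{1/|u|}^1\cos(ux)k(\pm x)\,dx/x=O(1)$.

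This proves the stated formula. It shows that $|\phi_P|$ is comparable to a nonincreasing function of $|u|$, so $P$ is regular. ∎
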